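\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\op}{\mathrm{op}}

\title{Orthogonality versus shrinkage in over-fitted Bayesian factor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over-fitted factor models begin with a generous number of factors and rely on the prior to damp those that the data do not support. The usual device is shrinkage of the loadings, and mutual orthogonality has been proposed as an alternative. We prove that the two are not interchangeable. Our benchmark is an oracle that knows the strength of every factor but not its direction. Consider $K$ factors in $p$ dimensions, with a sample size of order $p$. The nearly mutually orthogonal prior, with isotropic parents, penalty parameter $\nu$ and a default hyperprior, has excess reconstruction risk at most a constant times $pK[\{(\log p)/K\}^{1/4}+(p\nu)^{1/8}]$, uniformly over bounded spectra. When the number of factors is proportional to $p$, it attains the oracle risk for all such spectra if and only if $p\nu\to0$. In the same regime, for factors of equal strength, every Gaussian scale mixture prior on the loadings exceeds the oracle risk by a constant fraction. This class includes the standard global, columnwise and local shrinkage priors, and the loss persists when they are tuned with knowledge of the true spectrum.
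\end{abstract}

\section{Introduction}

A recurring difficulty in factor analysis of functional and high-dimensional data is that weak factors do not separate cleanly from noise. Bayesian practice responds by fitting more factors than are thought necessary and placing a shrinkage prior on the loadings (Bhattacharya and Dunson, 2011; Legramanti et al., 2020; Schiavon et al., 2022). Too little shrinkage spreads one factor over several columns, while too much distorts real factors. Matuk, Herring and Dunson (2022) introduced nearly mutually orthogonal (NeMO) processes, which penalize the inner products between loadings. They suggested that orthogonality might take the place of shrinkage. They also pointed out that theory was missing, both for this suggestion and for the calibration of shrinkage itself.

Existing guarantees for over-fitted models mainly concern sparse loadings (Pati et al., 2014; Ro\v{c}kov\'a and George, 2016) or a few strong factors (Mauri and Dunson, 2026). A more demanding benchmark is the best rotation-equivariant rule for a known spectrum. This idea goes back to Stein, and underlies nonlinear shrinkage of eigenvalues and singular values (Ledoit and P\'ech\'e, 2011; Ledoit and Wolf, 2012; Gavish and Donoho, 2017; Troiani et al., 2022). On the Bayesian side, Yang and Berger (1994) and Berger et al.\ (2020) observed that Wishart-type priors push eigenvalues apart, and designed priors that do not. Kim et al.\ (2025) analyze such priors in spiked models. The closest work is Yekutieli et al.\ (2026), who characterize the oracle as a Bayes rule and show by simulation that a hierarchical covariance model comes close to it.

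We compare orthogonality and shrinkage against this benchmark and obtain three results.
\begin{enumerate}
\item The NeMO posterior satisfies a finite-sample oracle inequality, with no assumption on the rank, gaps or shape of a bounded spectrum (Theorem \ref{thm:oracle}).
\item With many factors, the penalty parameter has a sharp threshold at order $1/p$ (Theorem \ref{thm:threshold}).
\item With many factors, no Gaussian scale mixture prior attains the oracle risk for all spectra (Theorem \ref{thm:shrink}).
\end{enumerate}
In this regime the sought-after calibration of shrinkage therefore does not exist, and orthogonality succeeds without any calibration to the spectrum.

The positive results rest on an inequality that bounds excess risk by a Kullback--Leibler divergence. Bounds of this kind are central to empirical Bayes theory for normal means (Jiang and Zhang, 2009; Chen and Wu, 2026; Ignatiadis and Kankanala, 2026), where the marginal density of a single coordinate is estimated consistently. Here there is one matrix observation, and the divergence grows with the dimension. We use instead the monotonicity of Bayes rules in the singular values, together with a change of variables of the kind used for eigenvalue ensembles by Johansson (1998). The negative results use a posterior analogue of the estimate of Wegner (1981), and a counting argument familiar from the theory of matrix rigidity.

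Section \ref{sec:model} sets out the model, the priors and the oracle. Section \ref{sec:positive} gives the guarantees for orthogonal loadings, including sparse and binary observations. Section \ref{sec:negative} treats the penalty parameter and the limits of shrinkage, and Section \ref{sec:discussion} describes what remains open. All proofs are in the Supplemental Material.

\section{Over-fitted Factor Models and the Spectral Oracle}\label{sec:model}

\subsection{Observation Model}

Suppose that $n$ centered curves are observed in white noise of known variance, and that the loadings lie in the span of orthonormal functions $\phi_1,\ldots,\phi_p$. After rescaling, the basis coefficients satisfy
\begin{equation}\label{eq:model}
y_i=\Lambda\eta_i+\epsilon_i,\qquad \eta_i\sim N(0,I_K),\quad \epsilon_i\sim N(0,I_p),\quad i=1,\ldots,n,
\end{equation}
independently, where $\Lambda=(\lambda_1,\ldots,\lambda_K)$ is $p\times K$ and $K\le p$. Equation \eqref{eq:model} is also the usual factor model for vectors with spherical errors. Let $Y$ and $F$ be the $n\times p$ matrices with rows $y_i^\top$ and $(\Lambda\eta_i)^\top$. The goal is to reconstruct the noise-free trajectories $F$.

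Write $\Sigma=I_p+\Lambda\Lambda^\top$, $G=\Lambda^\top\Lambda$ and $S=Y^\top Y$, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $Y$. The norm $\|\cdot\|$ is the Frobenius norm. The \emph{spectrum} $s\in[0,L]^K$ lists the eigenvalues of $G$ at the true loadings, where $L\ge1$ is fixed. Any number of its entries may vanish, so the model may be over-fitted.

\subsection{Prior Specification}

The NeMO prior with parent covariance kernels $\tau_kp^{-1}\sum_j\phi_j(t)\phi_j(t')$ has density
\begin{equation}\label{eq:nemo}
\pi(\Lambda\mid\tau)\propto\exp\bigg(-\sum_{k=1}^K\frac{p\|\lambda_k\|^2}{2\tau_k}-\frac1{2\nu}\sum_{j<k}\langle\lambda_j,\lambda_k\rangle^2\bigg),
\end{equation}
normalized for each $\tau$. The value $\nu=\infty$ gives independent columns, and $\tau_k=0$ means $\lambda_k=0$. We call the hyperprior \emph{default} if the $\tau_k$ are independent with a common density that is at least $c_0>0$ on $(0,2L+2]$. The half-normal hyperprior of Matuk et al.\ (2022) is an example. A default hyperprior imposes no increasing shrinkage across columns.

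The \emph{exactly orthogonal} prior sets $\Lambda=U\diag(\tau_1,\ldots,\tau_K)^{1/2}$, where $U$ is uniform on the $p\times K$ matrices with orthonormal columns and $\tau$ has a default hyperprior. Both priors are \emph{invariant}, meaning that $O\Lambda$ and $\Lambda$ have the same law for every orthogonal matrix $O$.

A \emph{Gaussian scale mixture} is a prior of the form
\begin{equation}\label{eq:gsm}
\Lambda_{jk}\mid\tau\sim N(0,\tau_{jk})\ \text{ independently},
\end{equation}
with an arbitrary joint distribution for $(\tau_{jk})\in[0,\infty)^{p\times K}$. This class contains the multiplicative gamma process, the cumulative shrinkage process and generalized infinite factorizations, each truncated at $K$ columns. It also contains the horseshoe, Dirichlet--Laplace and spike-and-slab lasso priors.

\subsection{Definition of the Oracle}

For a prior $\Pi$, let $\hat F_\Pi$ be the posterior mean of $F$ and $Q_\Pi$ the marginal law of $Y$. The oracle uses the prior $\Lambda=U\diag(s)^{1/2}$, with $s$ the true spectrum and $U$ uniform. We denote its posterior mean by $\hat F_s$ and its marginal law by $P_s$. Taking expectations under the oracle's model, define
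\begin{align*}
\Reg(\Pi,s)&=\E\|\hat F_\Pi-F\|^2-\E\|\hat F_s-F\|^2=\E\|\hat F_\Pi-\hat F_s\|^2,\\
R(\Pi,s)&=\KL(P_s\,\|\,Q_\Pi).
\end{align*}

An estimator is equivariant if $\hat F(YO)=\hat F(Y)O$ for all orthogonal $O$. Its risk then depends on $\Lambda$ only through $s$. Hence $\hat F_s$ is the best equivariant estimator, and it is minimax over loadings with spectrum $s$. For an invariant prior, $\Reg(\Pi,s)$ is the frequentist excess risk at \emph{every} $\Lambda$ with spectrum $s$. For other priors it is the excess risk averaged over directions.

The oracle risk is at least $n\sum_ks_k/(1+s_k)$, the risk when $\Lambda$ is known, and at most $n\sum_ks_k$. It is therefore of order $nK$ when a fixed fraction of the $s_k$ are bounded away from zero. Throughout, $C$ denotes a constant depending only on $L$ and $c_0$, unless stated otherwise.

\section{Oracle Inference using Nearly Orthogonal Loadings}\label{sec:positive}

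\subsection{From Prior Mass to Risk}

Our first result applies to every invariant prior.

\begin{theorem}\label{thm:compare}
For all $n$, all $K\le p$, all $s\in[0,L]^K$ and every invariant prior $\Pi$ on $p\times K$ matrices,
\[
\Reg(\Pi,s)\le C(n+p)K^{1/2}\{R(\Pi,s)+\log(n+p)\}^{1/4}.
\]
\end{theorem}

The regret is the Fisher divergence between $P_s$ and $Q_\Pi$, so Theorem \ref{thm:compare} runs opposite to a logarithmic Sobolev inequality. The bound is small relative to $(n+p)K$ as soon as $R(\Pi,s)+\log(n+p)=o(K^2)$. In particular, $P_s$ and $Q_\Pi$ may be nearly mutually singular.

\subsection{Oracle Inequality}

The divergence $R(\Pi,s)$ is controlled by the prior mass near the true spectrum.

\begin{proposition}\label{prop:kl}
Let $s\in[0,L]^K$. The exactly orthogonal prior satisfies $R(\Pi,s)\le CK\log(n+p)$. If $K\le p/2$ and $0<p\nu\le1$, the NeMO prior with a default hyperprior satisfies
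\[
R(\Pi,s)\le C\Big[K\log p+\frac np\big\{K+K^2(p\nu)^{1/2}\big\}\Big].
\]
\end{proposition}

Substituting these bounds in Theorem \ref{thm:compare} gives the oracle inequality.

\begin{theorem}\label{thm:oracle}
Let $K\le p/2$ and $0<p\nu\le1$. The NeMO prior with a default hyperprior satisfies
\[
\sup_{s\in[0,L]^K}\Reg(\Pi,s)\le C(n+p)K\bigg\{\frac{\log(n+p)+n/p}{K}+\frac np(p\nu)^{1/2}\bigg\}^{1/4}.
\]
For the exactly orthogonal prior and any $K\le p$, the same supremum is at most $C(n+p)K\{\log(n+p)/K\}^{1/4}$.
\end{theorem}

Suppose that $n$ and $p$ are comparable, $K/\log p\to\infty$, $p\nu\to0$, and a fixed fraction of the factors have strength bounded away from zero. Then the ratio of the NeMO risk to the oracle risk tends to one. The remaining factors may be absent or too weak to detect, and any of the strengths may coincide.

\subsection{Sparse and Generalized Observations}

Proposition \ref{prop:kl} also gives a guarantee when only some entries are recorded, possibly after a transformation. Let $Z_e=\psi(Y_e)$ for each entry $e$ of $Y$, where $\psi$ is measurable. The choice $\psi(y)=1_{\{y>0\}}$ gives probit factor analysis. Pick $e$ uniformly, and let $\Omega$ contain each other entry independently with probability $\rho$. The imputation regret at sampling density $\rho$ is
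\[
\mathcal I(\rho)=\E\KL\{P_s(Z_e\in\cdot\mid Z_\Omega)\,\|\,Q_\Pi(Z_e\in\cdot\mid Z_\Omega)\},
\]
where the data follow $P_s$.

\begin{proposition}\label{prop:impute}
For every $\psi$ and every prior, $\int_0^1\mathcal I(\rho)\,d\rho\le R(\Pi,s)/(np)$.
\end{proposition}

When $n$ and $p$ are comparable, the NeMO bound is of order $K\log p/p^2+(K/p)^2(p\nu)^{1/2}$. Thus, if $p\nu\to0$, its imputations match those of the oracle outside a set of sampling densities whose measure tends to zero.

\section{The Limits of Shrinkage}\label{sec:negative}

In this section $p\to\infty$ and $n/p\to\gamma\in(0,\infty)$, while $K$, $s$ and the prior may depend on $p$. Let $\mu_\Lambda$ be the empirical distribution of the $p$ eigenvalues of $\Lambda\Lambda^\top$. We assume that at the true loadings it converges weakly to a limit $\mu$. We call the posterior \emph{spectrally consistent} if $\mu_\Lambda\to\mu$ weakly in probability, when $Y\sim P_s$ and $\Lambda$ is drawn from the posterior. Informally, the posterior scree plot is correct.

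\subsection{Role of the Penalty Parameter}

A prior cannot reconstruct the trajectories optimally unless it also recovers the spectrum.

\begin{proposition}\label{prop:spectrum}
For any sequence of priors, invariant or not, $\Reg(\Pi,s)=o(p^2)$ implies spectral consistency.
\end{proposition}

The next proposition shows that a weak penalty prevents the posterior eigenvalues from clustering, whatever the data.

\begin{proposition}\label{prop:repel}
Let $K<p$, and let $N$ be the number of eigenvalues of $G$ in $(a,a+\delta)$, where $a,\delta>0$. Under \eqref{eq:nemo}, for every $\nu\in(0,\infty]$, $\tau$ and $Y$,
\[
\E(N^2\mid\tau,Y)\le\delta\big\{M/a+(KM/\nu)^{1/2}+nK\big\},\qquad M=K(p+\sigma_1^2/4).
\]
\end{proposition}

The bound does not involve $\tau$. Column shrinkage can move the eigenvalues, but it cannot bring them together. The penalty can, and $(KM/\nu)^{1/2}$ dominates $p^2$ only when $p\nu\to0$.

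\begin{theorem}\label{thm:threshold}
Consider the NeMO prior with $K\le p/2$.
\begin{enumerate}
\item[(i)] If $p\nu\to0$ and the hyperprior is default, then $\sup_s\Reg(\Pi,s)=o(p^2)$ and the posterior is spectrally consistent.
\item[(ii)] If $\liminf p\nu>0$ and $\mu$ has an atom in $(0,\infty)$, then for every sequence of hyperpriors on $[0,\infty)^K$ the posterior is not spectrally consistent, and $\liminf p^{-2}\Reg(\Pi,s)>0$.
\end{enumerate}
\end{theorem}

Consequently, if $K/p$ has a positive limit, the default NeMO posterior attains the oracle risk for all spectra exactly when $p\nu\to0$. The threshold has a simple interpretation. Independent loadings of unit length have inner products of order $p^{-1/2}$, and the penalty must force them below that level.

\subsection{Comparison with Existing Shrinkage Priors}

Local scales offer far more freedom than column scales. They can, for example, produce orthogonal columns by giving them disjoint supports. Nevertheless, they do not close the gap.

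\begin{theorem}\label{thm:shrink}
Let $K\le p$ and $\mu=(1-\varrho)\delta_0+\varrho\delta_\theta$, with $0<\varrho<1$ and $0<\theta\le L$. Then
\[
\liminf_{p\to\infty}\ p^{-2}\inf_\Pi\Reg(\Pi,s)>0,
\]
where the infimum is over all Gaussian scale mixtures \eqref{eq:gsm}.
\end{theorem}

The infimum includes priors built with knowledge of the true rank and spectrum. Since regret does not depend on the choice of basis, the theorem also covers independent Gaussian process loadings whose kernels share their eigenfunctions, with any hyperprior on scales and length-scales.

The proof is a dichotomy. If few local scales are appreciable, the prior has too few degrees of freedom to follow the directions in the data. If many are appreciable, the posterior eigenvalues repel one another.

\section{Discussion}\label{sec:discussion}

We have shown that orthogonality can achieve something that Gaussian scale mixture shrinkage cannot. With many factors, an untuned and nearly orthogonal prior matches an oracle that knows all factor strengths, while every scale mixture falls short for some spectra.

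The benchmark treats all directions alike. Theorem \ref{thm:shrink} does not rule out gains from local shrinkage when the true loadings are sparse. Similarly, Theorem \ref{thm:oracle} uses isotropic parents within the chosen basis. Anisotropic smoothing kernels would call for an oracle that also knows the smoothness, and we have not treated that case. Nor have we treated unknown means or error variances.

The oracle inequality is informative only when $K$ exceeds $\log(n+p)$, and we do not claim that its exponents are optimal. Finally, our results concern the exact posterior. Matuk et al.\ (2022) found that very small values of $\nu$ slow their sampler. Theorem \ref{thm:threshold} indicates how small $\nu$ must be for statistical reasons, and it would be useful to know the cost of sampling at that value.

\clearpage
\begin{center}
{\Large Supplemental Material: Orthogonality versus shrinkage in over-fitted Bayesian factor models}
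\end{center}
\appendix

\section{Proofs}

\subsection{Preliminaries}

Put $\Gamma=3\{(1+L)(n+p)\}^{1/2}$. The standard tail bound for the operator norm of a Gaussian matrix gives, under $P_s$,
\begin{equation}\label{eq:tail}
P_s(\sigma_1>\Gamma)\le e^{-(n+p)},\qquad \E\sigma_1^4\le C\Gamma^4 .
\end{equation}

For a $d_1\times d_2$ matrix with singular value decomposition $X=\sum_ix_iu_iv_i^\top$ and a Lipschitz function $h$ with $h(0)=0$, let $v_h(X)=\sum_ih(x_i)u_iv_i^\top$. This map has the same Lipschitz constant as $h$ (Andersson et al., 2016). At almost every $X$ its Jacobian is symmetric, with eigenvalues
\begin{equation}\label{eq:jac}
h'(x_i),\qquad\frac{h(x_i)-h(x_j)}{x_i-x_j},\qquad\frac{h(x_i)+h(x_j)}{x_i+x_j}\quad(i<j),\qquad\frac{h(x_i)}{x_i},
\end{equation}
the last with multiplicity $|d_1-d_2|$ (Cand\`es et al., 2013). The first two families have eigenvectors $u_iv_j^\top+u_jv_i^\top$, $i\le j$. If $h$ is nondecreasing and 1-Lipschitz, all the eigenvalues lie in $[0,1]$.

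\begin{lemma}\label{lem:basic}
Let $q$ be the density of $Q_\Pi$, and let $\hat B$ be the posterior mean of $B=I-\Sigma^{-1}$.
\begin{enumerate}
\item[(a)] We have $\hat F_\Pi=Y\hat B=Y+\nabla\log q$, and $\log q+\|Y\|^2/2$ is convex.
\item[(b)] If $\Pi$ is invariant and $Y=\sum_i\sigma_iu_iv_i^\top$, then $\hat F_\Pi=\sum_i\sigma_ib_iu_iv_i^\top$, with $1\ge b_1\ge b_2\ge\cdots\ge0$ and $\sum_ib_i\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E(F\mid Y,\Lambda)=YB$ and $\log q=-\|Y\|^2/2+g(S)$, where
\[
g(S)=\log\int(2\pi)^{-np/2}(\det\Sigma)^{-n/2}e^{\tr(BS)/2}\,d\Pi .
\]
Since $0\preceq B\preceq I$, the function $g(Y^\top Y)$ is convex in $Y$, and differentiation gives (a).

The function $g$ is convex on symmetric matrices, with $\nabla g=\hat B/2$. In case (b) it is also invariant under orthogonal conjugation. Changing the signs of eigenvectors of $S$ shows that $\hat B$ is diagonal in any eigenbasis of $S$. Exchanging two eigenvectors and using the monotonicity of $\nabla g$ gives $(b_i-b_j)(\sigma_i^2-\sigma_j^2)\ge0$. Finally, $\tr B\le K$.
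\end{proof}

\subsection{Proof of Theorem \ref{thm:compare}}

Set $R_*=1+R(\Pi,s)+\log(n+p)$, $\omega=R_*^{1/2}$ and $w=\omega/\Gamma$. Let $d_i=\sigma_ib_i$ and $d_i'=\sigma_ib_i'$ be the singular values of $\hat F_s$ and $\hat F_\Pi$ given by Lemma \ref{lem:basic}(b), and put $\Delta_i=d_i'-d_i$. Then $\Reg(\Pi,s)=\E\sum_i\Delta_i^2$, with expectation under $P_s$.

We always have $\sum_i\Delta_i^2\le2K\sigma_1^2$. This proves the theorem if $R_*>K^2$, so assume $R_*\le K^2$. By \eqref{eq:tail}, the event $\{\sigma_1>\Gamma\}$ contributes at most $C\Gamma^2$ to the regret.

\medskip\noindent\emph{Step 1: an exponential Stein inequality.}
Let $q$ be the density of $P_s$ or $Q_\Pi$, and let $h$ be nondecreasing and 1-Lipschitz with $h(0)=0$. Write
\[
v=v_h(Y),\qquad D=\dv v,\qquad T=D+\langle v,\nabla\log q\rangle .
\]
For $|\varepsilon|\le1/2$, the map $Y\mapsto Y+\varepsilon v$ is a bi-Lipschitz bijection. By \eqref{eq:jac} and the inequality $\log(1+x)\ge x-x^2$ for $x\ge-1/2$, its log-Jacobian is at least $\varepsilon D-\varepsilon^2D$. By Lemma \ref{lem:basic}(a),
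\[
\log q(Y+\varepsilon v)\ge\log q(Y)+\varepsilon\langle v,\nabla\log q\rangle-\varepsilon^2\|v\|^2/2 .
\]
Changing variables in $\int q=1$ therefore gives
\begin{equation}\label{eq:expstein}
\int q\,\exp\{\varepsilon T-\varepsilon^2(D+\|v\|^2/2)\}\,dY\le1 .
\end{equation}

\medskip\noindent\emph{Step 2: simultaneous bounds.}
Use the ramps $h_a(x)=\min\{(x-a)_+,w\}$ for $a\in\{0,w,2w,\ldots\}\cap[0,\Gamma]$, and the values $\varepsilon=\pm2^{-j}$ for $1\le j\le\lceil\log_2(n+p)\rceil$. Let $\mathcal E$ and $\mathcal E'$ be the sums, over all these pairs $(a,\varepsilon)$, of the exponentials in \eqref{eq:expstein} for $P_s$ and $Q_\Pi$ respectively. Define
\[
W=R_*+\log(1+\mathcal E)+\log(1+\mathcal E').
\]
The logarithm of the number of pairs is at most $C\log(n+p)$. The entropy inequality gives
\[
\E_{P_s}\log(1+\mathcal E')\le R(\Pi,s)+\log\E_{Q_\Pi}(1+\mathcal E'),
\]
and Jensen's inequality handles $\mathcal E$. Hence $\zeta=W/R_*$ satisfies $\zeta\ge1$ and $\E\zeta\le C$.

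From now on assume $\sigma_1\le\Gamma$. Fix $a$, let $k_a=\#\{i:\sigma_i>a\}$, and put $X=\omega k_a$. Then $\|v\|^2\le\sum_ih_a(\sigma_i)\sigma_i\le X$. The two statistics are
\[
T=D-\sum_ih_a(\sigma_i)(\sigma_i-d_i),\qquad T'=D-\sum_ih_a(\sigma_i)(\sigma_i-d_i').
\]
By the definition of $W$, for each positive $\varepsilon$ in our list,
\[
\max(|T|,|T'|)\le W/\varepsilon+\varepsilon(D+X/2).
\]
Since $D\le X+T$, the choice $\varepsilon=1/2$ yields
\begin{equation}\label{eq:D}
D\le5X/2+4W .
\end{equation}
Next choose $\varepsilon$ within a factor of two of $\min\{1/2,(W/X)^{1/2}\}$, which is possible because $W/X\ge1/(n+p)$. This gives
\begin{equation}\label{eq:ramp}
\Big|\sum_ih_a(\sigma_i)\Delta_i\Big|=|T'-T|\le C\{W+(W\omega k_a)^{1/2}\}.
\end{equation}

\medskip\noindent\emph{Step 3: partial sums.}
Almost surely no $\sigma_i$ is a grid point. Let $n_a$ be the number of singular values in $(a,a+w)$. Each of them, and each pair of them, contributes an eigenvalue $1$ to \eqref{eq:jac}. Thus $D\ge n_a^2/2$, and \eqref{eq:D} gives $n_a^2\le5\omega k_a+8W$.

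Given an index $k\le\min(n,p)$, take the grid point $a$ with $\sigma_k\in(a,a+w)$. Then $k_a\le k+n_a$. As $\omega\le W^{1/2}$, it follows that
\[
n_a\le C\{(\omega k)^{1/2}+W^{1/2}\},\qquad k_a\le C(k+W^{1/2}).
\]
The weights $h_a(\sigma_i)/w$ and $1_{\{i\le k\}}$ differ only at the $n_a$ indices in the window, and $|\Delta_i|\le\Gamma$. Using \eqref{eq:ramp} and $W=\zeta\omega^2$,
\begin{equation}\label{eq:partial}
\Big|\sum_{i\le k}\Delta_i\Big|\le C\Gamma\Big\{n_a+\frac W\omega+\Big(\frac{Wk_a}{\omega}\Big)^{1/2}\Big\}\le C\Gamma\zeta\{(\omega k)^{1/2}+\omega\}.
\end{equation}

\medskip\noindent\emph{Step 4: summation by parts.}
Let $e_k=d_k+d_k'$, and set $e_k=\Delta_k=0$ for $k>\min(n,p)$. Both $d_k$ and $d_k'$ are nonincreasing, so $|\Delta_k-\Delta_{k+1}|\le e_k-e_{k+1}$. Also $e_1\le2\Gamma$, and
\[
\sum_k(e_k-e_{k+1})k^{1/2}=\sum_ke_k\{k^{1/2}-(k-1)^{1/2}\}\le2\Gamma K^{1/2}.
\]
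The last inequality holds because the weights in braces decrease, while $b_k$ and $b_k'$ lie in $[0,1]$ and each sequence sums to at most $K$. By \eqref{eq:partial},
\[
\sum_i\Delta_i^2=\sum_k(\Delta_k-\Delta_{k+1})\sum_{i\le k}\Delta_i\le C\Gamma^2\zeta\{(\omega K)^{1/2}+\omega\}.
\]
Since $1\le\omega\le K$, taking expectations gives $\Reg(\Pi,s)\le C\Gamma^2K^{1/2}R_*^{1/4}$. \qed

\subsection{Proofs of Propositions \ref{prop:kl} and \ref{prop:impute}}

\begin{proof}[Proof of Proposition \ref{prop:kl}]
We use the usual resolvability argument (Barron, 1998). Let $\Pi'$ be an invariant prior with $\Pi\ge c\Pi'$ as measures. Under $\Pi'$, the matrix $\Lambda\Lambda^\top$ has the law of $U\diag(g)U^\top$, where $g$ lists the ordered eigenvalues of $G$ and $U$ is uniform and independent of $g$. Couple this with the oracle's model through $U$. We have $\KL\{N(0,x)\|N(0,y)\}\le(x-y)^2/2$ for $x,y\ge1$. Joint convexity of the divergence and the Hoffman--Wielandt inequality now give
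\begin{equation}\label{eq:resolve}
R(\Pi,s)\le\log(1/c)+\frac n2\,\E_{\Pi'}\|G-\diag(s)\|^2 .
\end{equation}
For the exactly orthogonal prior, condition on $\tau_k\in[s_k,s_k+n^{-1/2}]$ for all $k$. This gives $R(\Pi,s)\le K\log(n^{1/2}/c_0)+K/2$.

For NeMO, put $x=p\nu$, $\kappa=K/p$ and $\xi=(\kappa x^{1/2})^{1/2}\le1$. Write $t_k=\tau_k(p-K+1)/p$. Let $\Pi'$ be the prior conditioned on
\[
\max(s_k,\xi)\le t_k\le\max(s_k,\xi)+p^{-1/2}\quad\text{for all }k .
\]
On this event $\xi\le\tau_k\le2L+2$, and its probability is at least $(c_0p^{-1/2})^K$. Fix such a $\tau$.

Given the other columns, $\lambda_k$ is centered Gaussian with precision matrix $pI/\tau_k+\nu^{-1}\sum_{j\ne k}\lambda_j\lambda_j^\top$. This is the finite-dimensional form of the conditional law in Matuk et al.\ (2022). Let $\gamma_1,\ldots,\gamma_{K-1}$ be the eigenvalues of $G$ with row and column $k$ removed, and let $T_k=\sum_j(1+\tau_k\gamma_j/x)^{-1}\le K$. Conditionally on the other columns:
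\begin{itemize}
\item $G_{kk}$ has mean $t_k+\tau_kT_k/p$ and variance at most $2\tau_k^2/p$;
\item $G_{kk}$ is stochastically at least $t_k\chi^2_{p-K+1}/(p-K+1)$;
\item $\sum_{j\ne k}G_{jk}^2$ has mean at most $K\nu$.
\end{itemize}
The third fact shows that the off-diagonal part $G^o$ of $G$ satisfies $\E\|G^o\|^2\le K^2\nu=K\kappa x$. The second, with Chebyshev's inequality, shows that the expected number of $k$ with $G_{kk}<\xi/2$ is at most $16K/p\le8$.

Let $N_0$ count the eigenvalues of $G$ below $\xi/4$. Applying the Hoffman--Wielandt inequality to $G$ and its diagonal gives
\[
N_0\le\#\{k:G_{kk}<\xi/2\}+16\|G^o\|^2/\xi^2 .
\]
By interlacing, at most $N_0$ of the $\gamma_j$ are below $\xi/4$, so $T_k\le N_0+4Kx/\xi^2$. Therefore $\E T_k^2\le K\E T_k\le8K+12K^2x/\xi^2$. The first fact now gives
\[
\E(G_{kk}-s_k)^2\le C\big(p^{-1}+\xi^2+\kappa^2x/\xi^2\big)\le C\big(p^{-1}+\kappa x^{1/2}\big).
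\]
Thus $\E\|G-\diag(s)\|^2\le C(K+K^2x^{1/2})/p$, and \eqref{eq:resolve} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:impute}]
Give the entries independent uniform labels in $[0,1]$, and reveal them in increasing order of label. Given that $e$ has label $\rho$, each other entry precedes it independently with probability $\rho$. By the chain rule, $np\int_0^1\mathcal I(\rho)\,d\rho$ equals the divergence between the laws of $Z$ under $P_s$ and $Q_\Pi$. This is at most $R(\Pi,s)$ by data processing.
\end{proof}

\subsection{Proof of Proposition \ref{prop:spectrum}}

From here on, probabilities refer to the joint law in which $Y\sim P_s$ and $(\tau,\Lambda)$ is drawn from the posterior. Constants may depend on the ratio $n/p$, which is bounded away from zero and infinity.

Let $r=dP_s/dQ_\Pi$. Given $\Lambda$, the density of $Y$ is proportional to $r(Y)$ times the density of $n$ independent $N(0,\Sigma)$ rows. By Lemma \ref{lem:basic}(a), $\nabla\log r=\hat F_s-\hat F_\Pi$. Hence $\|\nabla\log r\|\le\|Y\|$ and $\E\|\nabla\log r\|^2=\Reg(\Pi,s)=o(p^2)$.

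Let $\mathsf P$ be any spectral projection of $\Sigma$, chosen as a measurable function of $\Lambda$. Integrate by parts in $Y$ with the vector field $Y\mathsf P$, whose divergence is $n\rk\mathsf P$. Since $\E\|Y\|^2=O(p^2)$,
\begin{equation}\label{eq:steinY}
\E\tr(\Sigma^{-1}\mathsf PS)=n\,\E\rk\mathsf P+\E\langle\nabla\log r,Y\mathsf P\rangle=n\,\E\rk\mathsf P+o(p^2).
\end{equation}

Fix a constant $L'$ with $L'\ge2\Gamma^2/n$ for all $p$, and let $\mathsf P$ project on the eigenvalues of $\Sigma$ above $L'$. On $\{\sigma_1\le\Gamma\}$ we have $\tr(\Sigma^{-1}\mathsf PS)\le(n/2)\rk\mathsf P$. Equations \eqref{eq:tail} and \eqref{eq:steinY} therefore give $\E\rk\mathsf P=o(p)$.

Put $\Sigma'=\Sigma(I-\mathsf P)\preceq L'I$. Given $\Lambda$ and $Y\mathsf P$, the matrix $Y(I-\mathsf P)$ has density proportional to $r$ with respect to the law of $n$ independent $N(0,\Sigma')$ rows. The Gaussian logarithmic Sobolev and transport inequalities (Gross, 1975; Talagrand, 1996) bound the squared quadratic Wasserstein distance between these two laws by $L'^2$ times their Fisher divergence. We can thus construct $Y'$, with independent $N(0,\Sigma')$ rows given $\Lambda$, such that
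\[
\E\|Y(I-\mathsf P)-Y'\|^2\le L'^2\Reg(\Pi,s)=o(p^2).
\]
By the rank inequality and Mirsky's inequality for singular values, the L\'evy distance between the spectral distributions of $Y^\top Y/n$ and $Y'^\top Y'/n$ tends to zero in probability.

The Mar\v{c}enko--Pastur theorem (Silverstein, 1995) states that if population spectral distributions converge to $H$, then the sample spectral distributions converge to a deterministic law $\mathrm{MP}(H)$. The $k$th moment of $\mathrm{MP}(H)$ is the $k$th moment of $H$ plus a polynomial in lower moments. So $\mathrm{MP}$ is continuous and injective on the compact set of laws on $[0,L']$, and its inverse is continuous. By compactness, the convergence in the theorem is uniform over population matrices between $0$ and $L'I$.

Apply this to $Y$, and to $Y'$ conditionally on $\Lambda$. The spectral distribution of $\Sigma'$ converges in probability to $\mu$ shifted by one. Since $\Sigma-\Sigma'$ has rank $o_P(p)$, the same holds for $\Sigma$. \qed

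\subsection{Proofs of Proposition \ref{prop:repel} and Theorem \ref{thm:threshold}}

The negative log-likelihood is $\ell(\Lambda)=(n/2)\log\det\Sigma+\tr(\Sigma^{-1}S)/2$ up to a constant, and $\nabla\ell=n\Sigma^{-1}\Lambda-\Sigma^{-1}S\Sigma^{-1}\Lambda$. Since $\|\Sigma^{-1}\Lambda\|^2\le K/4$,
\begin{equation}\label{eq:score}
\langle\nabla\ell,\Lambda\rangle\ge-K\sigma_1^2/4,\qquad\|\nabla\ell\|\le(n+\sigma_1^2)K^{1/2}/2 .
\end{equation}
Given $(\tau,Y)$, the coordinates of $\Lambda$ with positive prior variance have a posterior density proportional to $e^{-\mathcal U}$, with $\mathcal U$ smooth and with Gaussian tails. For Lipschitz vector fields $V$ in these coordinates, integration by parts gives
\begin{equation}\label{eq:steinL}
\E(\dv V\mid\tau,Y)=\E(\langle\nabla\mathcal U,V\rangle\mid\tau,Y).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:repel}]
Delete the columns with $\tau_k=0$, which only decreases the bound. All expectations in this proof are conditional on $(\tau,Y)$. Taking $V=\Lambda$ in \eqref{eq:steinL} and using \eqref{eq:score} gives
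\begin{equation}\label{eq:energy}
\E\Big(\sum_kpG_{kk}/\tau_k+\|G^o\|^2/\nu\Big)\le M .
\end{equation}

Let $H(g)=\min\{(g-a)_+,\delta\}$ and $f(g)=H(g)/g$. Take $V=\Lambda f(G)$, which is $v_h(\Lambda)$ for $h(x)=H(x^2)/x$. Summing \eqref{eq:jac}, with $g_i$ the eigenvalues of $G$,
\[
\dv V=2\sum_iH'(g_i)+(p-K-1)\sum_if(g_i)+2\sum_{i<j}\frac{H(g_i)-H(g_j)}{g_i-g_j}\ge N^2 .
\]
On the other hand,
\[
\langle\nabla\mathcal U,V\rangle=\sum_k\frac p{\tau_k}H(G)_{kk}+\frac1\nu\langle G^o,H(G)\rangle+\langle\nabla\ell,V\rangle .
\]
Since $H(G)\preceq(\delta/a)G$, the first term has mean at most $\delta M/a$ by \eqref{eq:energy}. Since $\|H(G)\|\le\delta K^{1/2}$, the second has mean at most $\delta(KM/\nu)^{1/2}$, again by \eqref{eq:energy}. The third is at most $n\sum_iH(g_i)/(1+g_i)\le\delta nK$. Now apply \eqref{eq:steinL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Part (i) follows from Theorem \ref{thm:oracle} and Proposition \ref{prop:spectrum}.

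For (ii), let $\theta>0$ be an atom of $\mu$, and apply Proposition \ref{prop:repel} to the interval of length $\delta<\theta$ centered at $\theta$. By \eqref{eq:tail}, $\E M=O(p^2)$. Hence $\E N^2\le C'\delta p^2$ for large $p$, where $C'$ depends on $\theta$ and on $\liminf p\nu$, but not on $\delta$. Spectral consistency along any subsequence would give $\liminf p^{-2}\E N^2\ge\mu(\{\theta\})^2$ along it, which is impossible for small $\delta$. Proposition \ref{prop:spectrum}, applied along subsequences, gives the assertion about regret.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shrink}}

Let $A=S/n-\{\tr S/(np)\}I$. On $\{\sigma_1\le\Gamma\}$ we have $\|A\|_{\op}\le C_0$ for a constant $C_0$. For $\alpha>0$, let $\mathcal C_\alpha$ be the set of $p\times K$ matrices $O$ with $\|O\|_{\op}\le1$ that can be written as $O=X+Z+E$, where
\[
\rk X\le\alpha p,\qquad Z\text{ has at most }\alpha p^2\text{ nonzero entries},\qquad\|E\|^2\le\alpha p .
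\]
Such matrices cannot align with the data.

\begin{lemma}\label{lem:rigid}
For every $\varepsilon>0$ there is $\alpha>0$ such that, with probability tending to one, $\tr(O^\top AO)\le\varepsilon p$ for all $O\in\mathcal C_\alpha$.
\end{lemma}

\begin{proof}
We first cover $\mathcal C_\alpha$, for small $\alpha$. Given $O$, let $\mathcal Z$ consist of the support of $Z$ and the entries with $|O_{jk}|>(\alpha p)^{-1/2}$. Then $|\mathcal Z|\le2\alpha p^2$. On $\mathcal Z$, approximate $O$ within $(\alpha p)^{1/2}$ using a net of the ball of radius $p^{1/2}$. The set $\mathcal Z$ and the net point can be chosen in at most $(C/\alpha^2)^{2\alpha p^2}$ ways.

Off $\mathcal Z$, approximate $O_{jk}$ by the multiple of $(\alpha/p)^{1/2}$ in $[-(\alpha p)^{-1/2},(\alpha p)^{-1/2}]$ nearest to $X_{jk}$. The error is at most $|E_{jk}|+(\alpha/p)^{1/2}$, so the Frobenius error is at most $2(\alpha p)^{1/2}$. Write $X$ as a product of two factors with $\lfloor\alpha p\rfloor$ columns. The rounded matrix is then determined by the signs of at most $m=\lceil2/\alpha\rceil p^2$ quadratic polynomials in $d=2p\lfloor\alpha p\rfloor$ variables. For $m\ge d$, such polynomials have at most $(16em/d)^d$ sign patterns (Warren, 1968; Pollack and Roy, 1993). This is again at most $(C/\alpha^2)^{2\alpha p^2}$.

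Thus $\mathcal C_\alpha$ contains a deterministic $6(\alpha p)^{1/2}$-net with at most $\exp\{C\alpha\log(1/\alpha)p^2\}$ points. When $\|A\|_{\op}\le C_0$, passing to the net changes $\tr(O^\top AO)$ by at most $12C_0\alpha^{1/2}p$.

Under $P_s$, the matrix $A$ has the law of $UDU^\top$, where $D$ is diagonal with trace zero and $U$ is independent of $D$ and uniform on $SO(p)$. Fix $O$ and $D$ with $\|D\|_{\op}\le C_0$. The function $U\mapsto\tr(O^\top UDU^\top O)$ has mean zero and Lipschitz constant at most $2C_0p^{1/2}$. A $\beta$-Lipschitz function on $SO(p)$ exceeds its mean by $t$ with probability at most $\exp\{-(p-2)t^2/(24\beta^2)\}$ (Meckes, 2019, Theorem 5.17). Our function therefore exceeds $\varepsilon p/2$ with probability at most $\exp(-c\varepsilon^2p^2)$, for a constant $c>0$. For small $\alpha$, a union bound and \eqref{eq:tail} finish the proof.
\end{proof}

Suppose that the theorem fails. Then, along a subsequence, there are Gaussian scale mixtures with regret $o(p^2)$. By Proposition \ref{prop:spectrum}, their posteriors are spectrally consistent. We will choose constants $\alpha$, $\beta$ and $\delta$, in this order, with $\delta<\theta^{1/2}/4$.

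Let $I_\delta=(\theta^{1/2}-\delta,\theta^{1/2}+\delta)$. Write the singular value decomposition of $\Lambda$ as $\sum_ix_iu_iv_i^\top$, and put $O=\sum_{x_i\in I_\delta}u_iv_i^\top$. Spectral consistency gives $\rk O=\varrho p+o_P(p)$ and
\begin{equation}\label{eq:split}
\Lambda=\theta^{1/2}O+X_0+E_0,\qquad\rk X_0=o_P(p),\qquad\|E_0\|^2\le\delta^2p ,
\end{equation}
where $X_0$ collects the singular values outside $[0,\delta]\cup I_\delta$.

\medskip\noindent\emph{Step 1: $O$ aligns with the data.}
Apply \eqref{eq:steinY} with $\mathsf P=OO^\top$. On the range of $\mathsf P$, the eigenvalues of $\Sigma$ exceed $1+(\theta^{1/2}-\delta)^2$. Also $\tr S/(np)\to1+\theta\varrho$ in mean square. Hence, for all small $\delta$,
\[
\E\tr(O^\top AO)\ge\varrho\{(\theta^{1/2}-\delta)^2-\theta\varrho\}p+o(p)\ge c_1p+o(p),\qquad c_1=\theta\varrho(1-\varrho)/2 .
\]
Take $\alpha$ from Lemma \ref{lem:rigid} with $\varepsilon=c_1/2$. Since $\tr(O^\top AO)\le C_0p$ on $\{\sigma_1\le\Gamma\}$, we obtain
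\begin{equation}\label{eq:notrigid}
\Pr(O\notin\mathcal C_\alpha)\ge c_2+o(1),\qquad c_2=c_1/(2C_0).
\end{equation}
Neither $\alpha$ nor $c_2$ depends on $\delta$.

\medskip\noindent\emph{Step 2: many local scales are appreciable.}
Taking $V=\Lambda$ in \eqref{eq:steinL} and using \eqref{eq:score} gives
\begin{equation}\label{eq:energy2}
\E\sum_{\tau_{jk}>0}\Lambda_{jk}^2/\tau_{jk}\le pK+K\E\sigma_1^2/4\le Cp^2 .
\end{equation}
Define
\[
\mathcal J=\{(j,k):\tau_{jk}\ge\beta/p\},\qquad\mathcal R=\{(j,k):(OO^\top)_{jj}\ge\beta,\ (O^\top O)_{kk}\ge\beta\}.
\]
A subscript will denote restriction of a matrix to a set of entries, the other entries being set to zero. By \eqref{eq:energy2}, $\E\|\Lambda_{\mathcal J^c}\|^2\le C\beta p$. By construction, $\|O_{\mathcal R^c}\|^2\le2\beta p$. As $\mathcal R$ is a product set, $(X_0)_{\mathcal R}$ has rank $o_P(p)$. Equation \eqref{eq:split} now gives
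\[
O=-\theta^{-1/2}(X_0)_{\mathcal R}+\theta^{-1/2}\Lambda_{\mathcal J\cap\mathcal R}+E,\qquad\E\|E\|^2\le C_\theta(\beta+\delta^2)p ,
\]
where $C_\theta$ does not depend on $\beta$ or $\delta$. Fix $\beta$ so small that Markov's inequality gives $\Pr(\|E\|^2>\alpha p)\le c_2/2$ whenever $\delta^2\le\beta$. Comparing with \eqref{eq:notrigid},
\begin{equation}\label{eq:dense}
\Pr(|\mathcal J\cap\mathcal R|>\alpha p^2)\ge c_2/2+o(1).
\end{equation}

\medskip\noindent\emph{Step 3: appreciable scales force repulsion.}
Let $h$ be smooth, nondecreasing and 1-Lipschitz, with $h=0$ on $[0,\theta^{1/2}-2\delta]$, $h'=1$ on $I_\delta$, and $h\le4\delta$. Then $v_h$ is continuously differentiable. Apply \eqref{eq:steinL} to $V=\{v_h(\Lambda)\}_{\mathcal J}$, which satisfies $\|V\|\le4\delta K^{1/2}$.

By \eqref{eq:jac}, the Jacobian of $v_h$ dominates the orthogonal projection onto the span of the matrices $u_iv_l^\top+u_lv_i^\top$ with $x_i,x_l\in I_\delta$. At repeated or zero singular values, the same holds by continuity. The diagonal entry of this projection at coordinate $(j,k)$ is $\{(OO^\top)_{jj}(O^\top O)_{kk}+O_{jk}^2\}/2$. Therefore $\dv V\ge\beta^2|\mathcal J\cap\mathcal R|/2$, and \eqref{eq:dense} gives
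\[
\E\dv V\ge\{\alpha\beta^2c_2/4+o(1)\}p^2 .
\]

On $\mathcal J$, the gradient $\nabla\mathcal U$ has entries $\Lambda_{jk}/\tau_{jk}+(\nabla\ell)_{jk}$, and $1/\tau_{jk}\le p/\beta$. Equations \eqref{eq:score} and \eqref{eq:energy2} give $\E\|(\nabla\mathcal U)_{\mathcal J}\|^2\le Cp^3/\beta$. By the Cauchy--Schwarz inequality,
\[
\E\langle\nabla\mathcal U,V\rangle\le C\delta\beta^{-1/2}p^2 .
\]
For sufficiently small $\delta$, these two bounds contradict \eqref{eq:steinL}. \qed

\begin{thebibliography}{99}\small
\bibitem{acp} Andersson, F., Carlsson, M. and Perfekt, K.-M. (2016). Operator-Lipschitz estimates for the singular value functional calculus. \emph{Proc. Amer. Math. Soc.} 144, 1867--1875.
\bibitem{barron} Barron, A. R. (1998). Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems. In \emph{Bayesian Statistics 6}.
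\bibitem{bss} Berger, J. O., Sun, D. and Song, C. (2020). Bayesian analysis of the covariance matrix of a multivariate normal distribution with a new class of priors. \emph{Ann. Statist.} 48, 2381--2403.
\bibitem{bd} Bhattacharya, A. and Dunson, D. B. (2011). Sparse Bayesian infinite factor models. \emph{Biometrika} 98, 291--306.
\bibitem{cst} Cand\`es, E. J., Sing-Long, C. A. and Trzasko, J. D. (2013). Unbiased risk estimates for singular value thresholding and spectral estimators. \emph{IEEE Trans. Signal Process.} 61, 4643--4657.
\bibitem{cw} Chen, J. and Wu, Y. (2026). Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
\bibitem{gd} Gavish, M. and Donoho, D. L. (2017). Optimal shrinkage of singular values. \emph{IEEE Trans. Inform. Theory} 63, 2137--2152.
\bibitem{gross} Gross, L. (1975). Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97, 1061--1083.
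\bibitem{ik} Ignatiadis, N. and Kankanala, S. (2026). Compound decisions and empirical Bayes via Bayesian nonparametrics. arXiv:2602.20115.
\bibitem{jz} Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} 37, 1647--1684.
\bibitem{joh} Johansson, K. (1998). On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91, 151--204.
\bibitem{kim} Kim, S., Lee, K., Park, S. and Lee, J. (2025). Eigenstructure inference for high-dimensional covariance with generalized shrinkage inverse-Wishart prior. arXiv:2505.20668.
\bibitem{lp} Ledoit, O. and P\'ech\'e, S. (2011). Eigenvectors of some large sample covariance matrix ensembles. \emph{Probab. Theory Related Fields} 151, 233--264.
\bibitem{lw} Ledoit, O. and Wolf, M. (2012). Nonlinear shrinkage estimation of large-dimensional covariance matrices. \emph{Ann. Statist.} 40, 1024--1060.
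\bibitem{ldd} Legramanti, S., Durante, D. and Dunson, D. B. (2020). Bayesian cumulative shrinkage for infinite factorizations. \emph{Biometrika} 107, 745--752.
\bibitem{mhd} Matuk, J., Herring, A. H. and Dunson, D. B. (2022). Bayesian modeling of nearly mutually orthogonal processes. arXiv:2205.12361.
\bibitem{md} Mauri, L. and Dunson, D. B. (2026). Overfitted high-dimensional matrix factorizations via adaptive spectral shrinkage. arXiv:2606.19540.
\bibitem{meckes} Meckes, E. S. (2019). \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press.
\bibitem{pati} Pati, D., Bhattacharya, A., Pillai, N. S. and Dunson, D. B. (2014). Posterior contraction in sparse Bayesian factor models for massive covariance matrices. \emph{Ann. Statist.} 42, 1102--1130.
\bibitem{pr} Pollack, R. and Roy, M.-F. (1993). On the number of cells defined by a set of polynomials. \emph{C. R. Acad. Sci. Paris} 316, 573--577.
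\bibitem{rg} Ro\v{c}kov\'a, V. and George, E. I. (2016). Fast Bayesian factor analysis via automatic rotations to sparsity. \emph{J. Amer. Statist. Assoc.} 111, 1608--1622.
\bibitem{scd} Schiavon, L., Canale, A. and Dunson, D. B. (2022). Generalized infinite factorization models. \emph{Biometrika} 109, 817--835.
\bibitem{sil} Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} 55, 331--339.
\bibitem{tal} Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 587--600.
\bibitem{tro} Troiani, E., Erba, V., Krzakala, F., Maillard, A. and Zdeborov\'a, L. (2022). Optimal denoising of rotationally invariant rectangular matrices. arXiv:2203.07752.
\bibitem{war} Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133, 167--178.
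\bibitem{weg} Wegner, F. (1981). Bounds on the density of states in disordered systems. \emph{Z. Phys. B} 44, 9--15.
\bibitem{yb} Yang, R. and Berger, J. O. (1994). Estimation of a covariance matrix using the reference prior. \emph{Ann. Statist.} 22, 1195--1211.
\bibitem{yek} Yekutieli, D., Xiang, D., Wallin, J. and Bogdan, M. (2026). Hierarchical Bayesian estimation of covariance matrices. arXiv:2606.24751.
\end{thebibliography}

\end{document}
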